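\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pizu}{$\Pi^0_1$\xspace}
\newcommand{\cantor}{\{0,1\}^\NN}

\title{\pizu classes in SFTs up to finitely many orbits,\\ with optimal distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeandel and Vanier proved that for every \pizu class $S$ there is a
two-dimensional SFT $X$ such that $S\times\ZZ^2$ is recursively homeomorphic to
$X\setminus O$, where $O$ is a countable set of computable points. We determine
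how small $O$ can be and how little the homeomorphism can distort distances, and
we reach both optima with one construction. The set $O$ is a finite union of
orbits, independent of $S$ and homeomorphic to $\omega^2\cdot2+1$. The first $n$
bits of a member of $S$ are read within distance $n\,g(n)$ of the origin, where
$g$ is any prescribed computable, nondecreasing and unbounded function. No
smaller space can serve as $O$, and distance $O(n)$ is impossible for any
countable $O$. We also characterize, rank by rank and in every dimension
$d\ge2$, the sets of Turing degrees of countable SFTs.
\end{abstract}

Computations have been drawn in tilings since the work of Wang \cite{Wang} and
Berger \cite{Berger} on the domino problem. Hanf \cite{Hanf} and Myers
\cite{Myers} obtained in this way tilesets without computable tilings. Simpson
\cite{Simpson} then showed that two-dimensional subshifts of finite type (SFTs)
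have the same Medvedev degrees as \pizu classes, the effectively closed subsets
of $\cantor$. The hierarchical tilings used for this do not preserve the Turing
degrees of individual points. What they can realize is the upward closure of the
degrees of a class, see Durand/Romashchenko \cite{DR}.

A faithful encoding was found by Jeandel and Vanier \cite{JV}. For every \pizu
class $S$ they build an SFT $X$ such that $X\setminus O$ is recursively
homeomorphic to $S\times\ZZ^2$, where the exceptional set $O$ is countable and
consists of computable points. They also prove that $O$ cannot always be empty.
Their encoding has two costs. First, $O$ has infinitely many orbits and increases
the Cantor--Bendixson rank; they bound this increase by $13$ and note that any
construction loses at least $2$. Second, the $n$-th bit of a member of $S$ is
written at distance of order $n^2$ from the origin.

Later work reduced the first cost by simulating counter machines. The exceptional
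set has rank $4$ in Salo/T\"orm\"a \cite[Theorem 4.5]{ST} and rank $3$ in
T\"orm\"a \cite{T18}, and the matching obstruction in dimension two comes from
Ballier/Jeandel \cite{BJ}. The second cost then becomes much larger: in
\cite{T18} a counter doubles at every other step, so the $n$-th bit is at least
exponentially far away. The two goals are in tension. Carrying many bits requires
a dense grid, and a grid that stays dense over large regions tends to survive in
the limit and to fill $O$ with configurations. This leads to the question:
\emph{how small can the exceptional set be, how close to the origin can the bits
be kept, and can both optima be reached at once?}

We answer all three parts. For every computable, nondecreasing and unbounded $g$
we obtain an encoding in which $n$ bits are read within distance $n\,g(n)$, while
$O$ is a finite union of orbits whose second derivative has two points
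(Theorem~\ref{thm:main}). The same $O$ serves for all classes $S$. Distance
$O(n)$ cannot be achieved with a countable exceptional set
(Theorem~\ref{thm:radius}), and the second derivative of $O$ cannot be smaller
(Corollary~\ref{cor:two}). The new ingredient is a grid with holes, where each
hole tests the divisibility of the mesh. A given mesh passes the tests over a
region as large as we wish, but no mesh passes them all.

The lower bound on $O$ holds in all dimensions. As a consequence, for $d\ge2$,
countable $\ZZ^d$-SFTs of rank at most $\alpha+3$ have the same sets of Turing
degrees as \pizu classes that contain $0^\infty$ and have no other point in
their $\alpha$-th derivative (Corollary~\ref{cor:ranks}).

Section~\ref{S:prelim} fixes the vocabulary. In Section~\ref{S:squares} we turn
tilings by squares into SFTs and recover T\"orm\"a's construction in that
setting. The grid is built in Section~\ref{S:grid}, and the main theorem is
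proved in Section~\ref{S:main}. Section~\ref{S:lower} contains the lower bounds.

\section{Preliminaries}\label{S:prelim}

\subsection{Subshifts and their derivatives}

Let $\Sigma$ be finite. The group $\ZZ^d$ acts on $\Sigma^{\ZZ^d}$ by
$(\sigma_vx)(w)=x(v+w)$. A \emph{subshift} is a closed invariant set. It is an
\emph{SFT} if it is defined by finitely many forbidden patterns.

The \emph{derivative} $X'$ of a space $X$ is the set of its non-isolated points.
Iterating, with intersections at limit stages, gives the sets $X^{(\alpha)}$. If
$U$ is open in $X$, then $U^{(\alpha)}=U\cap X^{(\alpha)}$. The \emph{rank}
$CB(X)$ of a countable compact space is the least $\alpha$ with
$X^{(\alpha)}=\emptyset$.

We use two standard facts about dimension one. A countable subshift has
$2^{o(n)}$ words of length $n$. Every point of a countable SFT is eventually
periodic in both directions.

\subsection{Computability}

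A \emph{\pizu class} is the set of oracles in $\cantor$ on which some Turing
machine runs forever. After a computable coding, SFTs are \pizu classes. A
\emph{recursive homeomorphism} is a computable bijection with computable inverse;
it preserves Turing degrees. Isolated points of \pizu classes are computable. On
the other hand, there is a \pizu class whose derivative is a single
non-computable point, see Cholak/Downey \cite{CD}.

We write $s|n$ for the first $n$ bits of $s$, and $\nu_p(t)$ for the exponent of
the prime $p$ in the integer $t$.

\subsection{Encodings of \pizu classes}

\begin{definition}
An \emph{encoding} of a \pizu class $S$ is a triple $(X,O,h)$, where $X$ is a
$\ZZ^2$-SFT, $O\subseteq X$ is closed and countable, and
$h:S\times\ZZ^2\to X\setminus O$ is a recursive homeomorphism. Its \emph{radius}
$r(n)$ is the least $r$ such that, for all $s\in S$, every point of $X$ that
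agrees with $h(s,0)$ on $[-r,r]^2$ is of the form $h(s',0)$ with $s'|n=s|n$.
\end{definition}

The radius is finite because $h(S\times\{0\})$ is compact and open in $X$. For the
usual metrics, $r(n)=O(n)$ says that the inverse of $h(\cdot,0)$ is H\"older
continuous.

\section{\pizu classes and tilings by squares}\label{S:squares}

A \emph{squaring} is a tiling of the quadrant $[0,\infty)^2$ by labelled squares
with integer corners, such that whenever two squares meet along a segment, this
segment is a whole side of one of them. Let $\F$ be a family of squarings that
use a common finite set of labels. We assume that a label tells whether its
square is the one at the origin, and gives its side modulo some fixed integer $m$.

The \emph{drawing} of a squaring is obtained as follows. Cut each square along
its north-west/south-east diagonal into a black lower triangle and a white upper
triangle. Draw four rays from the origin, in the directions $(-1,1)$, $(-1,0)$,
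$(0,-1)$ and $(1,-1)$. They cut the outside of the quadrant into five wedges,
which get five new labels and are coloured alternately, starting with white. The
triangles and wedges are the \emph{faces}. The corners of the squares are the
\emph{vertices}, and they cut the boundaries of the faces into \emph{edges}. Every
bounded edge is a whole side of an adjacent triangle.

The label of an edge consists of the labels of its two faces and, for each face
and each end, one bit telling whether that end is a corner of that face. The unit
segments of each diagonal are also numbered modulo $m$, starting from the top.

Horizontal, vertical and diagonal lattice lines divide the plane into unit
triangles. The \emph{symbol} of a lattice point records the colours of the six
unit triangles around it, which of the six unit segments at that point lie on
edges, and the labels and numbers of these segments. Inside a face there are thus
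only two symbols, black and white. Let $X_\F$ be the SFT whose alphabet is the
set of symbols occurring in $\F$, and in which neighbouring symbols must agree on
the triangles and segments they share.

A point of $X_\F$ is again a drawing, with vertices, edges and faces. Any property
of the members of $\F$ that can be checked at each vertex separately holds in it.
A \emph{square} of such a point is a pair of triangular faces with a common
hypotenuse. Let $O_\F$ be the subshift of points with at most one vertex.

\begin{lemma}\label{lem:draw}
\begin{enumerate}
\item[(a)] $O_\F$ is a finite union of orbits of computable points, and $O_\F''$
contains at most the two constant points.
\item[(b)] In a point of $X_\F$, a face with two corners is half of a square, and
the side of this square has the residue given by its label. Every bounded edge is
a side or the diagonal of a square.
\item[(c)] Every point of $X_\F\setminus O_\F$ contains a square.
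\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in X_\F$. No face of $x$ has an angle larger than $\pi$, so faces are
convex. A black face lies above its horizontal edges, to the right of its vertical
edges and below its slanted edges. For a white face it is the opposite. Hence no
face has two parallel sides, and each face is the plane, a half-plane, a wedge or
a triangle. Its boundary is connected, so all its edges give it the same label.

If $x$ has no vertex, it is therefore constant or made of two half-planes. If $x$
has a vertex all of whose edges are unbounded, the sectors between these edges are
faces, and $x$ is determined by the symbol at that vertex. In $O_\F$ the points
with a vertex are isolated, and those with a line are isolated among the others.
This proves (a). It also shows that a point outside $O_\F$ has a bounded edge, so
(c) follows from (b).

A bounded edge cannot have the label of one of the four rays, because no symbol
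ends such a ray. So its label announces two corners of an adjacent face, and the
symbols at its ends display them. A face with two corners is a triangle. No symbol
puts a vertex inside a slanted side, so the hypotenuse is a single bounded edge.
It is labelled as a diagonal, and the face across it has two corners as well. The
two faces form a square, whose residue is checked by the numbers on the diagonal.
\end{proof}

If the squares of a point of $X_\F$ fill a quadrant, and the square at the corner
is labelled as the one at the origin, then the point is determined by these
labelled squares. Indeed each of the five outer faces has a corner and an
unbounded edge, so it is a wedge.

A \emph{seam} is a side of a square which is the union of sides of $p\ge1$ equal
squares lying across it. A set of seams of members of $\F$ is \emph{legible} if
the label of an edge tells whether the edge lies on one of them and, if so, gives
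$p$, the position of the edge in the seam and the side on which the $p$ squares
lie.

\begin{lemma}\label{lem:seam}
In a point of $X_\F$, a bounded edge whose label announces a seam from a legible
set lies on a seam, as announced.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:draw}(b), the edge is a side of one of the $p$ announced
squares. If it is not the last edge of the seam, the symbol at its end shows the
next one. It also shows a perpendicular edge whose label announces a side common
to two squares, so the next square exists and has the same size. We proceed in
both directions. The symbols at the two ends of the seam show two corners of the
opposite face, which is thus half of a square.
\end{proof}

Let $p>2q$ be positive integers. The \emph{$(p,q)$-shell} around $[0,t]^2$
consists of three squares of side $t$, which complete it to $[0,2t]^2$, and of
$p^2-4q^2$ squares of side $t/q$, which complete it to $[0,pt/q]^2$
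(Figure~\ref{fig}a). A \emph{nest} is a square, called its \emph{core}, with a
finite or infinite sequence of shells, each around all that precedes it.

We always mark cores as such, and label each square of a shell by $(p,q)$ and by
its position in the shell. The seams within a shell and between consecutive layers
of a nest are then legible. By Lemma~\ref{lem:seam}, a square with a shell label
in a point of $X_\F$ belongs to a complete shell, and this shell lies around a
core or around another complete shell.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\draw (0,0) grid (5,5);
\fill[white] (0,0) rectangle (4,4);
\fill[gray!30] (0,0) rectangle (2,2);
\draw[step=2] (0,0) grid (4,4);
\node at (2.5,-.7) {(a)};
\begin{scope}[shift={(7,0)}]
 \draw[step=.25,gray] (0,0) grid (5,5);
 \begin{scope}[shift={(.25,.25)}]
  \fill[white] (0,0) rectangle (4.5,4.5);
  \fill[gray!30] (1.5,1.5) rectangle (3,3);
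  \draw[step=1.5] (0,0) grid (4.5,4.5);
 \end{scope}
 \node at (2.5,-.7) {(b)};
\end{scope}
\begin{scope}[shift={(14,0)}]
 \draw[step=.2,gray] (0,0) grid (1.8,1.8);
 \draw[step=.6] (0,0) grid (5,5);
 \draw[very thick] (0,0) rectangle (1.8,1.8);
 \node at (2.5,-.7) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A $(5,2)$-shell around the grey square. (b) A hole of the grid with
its ring; the grey square holds a nest. (c) A chamber in the notch of the next
one, holes omitted.}
\label{fig}
\end{figure}

The next statement is essentially the construction of T\"orm\"a \cite{T18},
redrawn with two background colours. It will only be used for
Corollary~\ref{cor:ranks}.

\begin{theorem}\label{thm:slow}
Let $(S_i)_{i\in\NN}$ be a uniform sequence of \pizu classes. There is a family
$\F$ such that $X_\F\setminus O_\F$ is recursively homeomorphic to
$\bigl(\bigsqcup_iS_i\bigr)\times\ZZ^2$.
\end{theorem}

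\begin{proof}
Take a nondeterministic machine with $k$ counters which, on input
$(i,0,\dots,0)$, guesses bits one at a time and stops as soon as it finds that
they cannot begin a member of $S_i$. Its infinite runs correspond effectively and
bijectively to the members of $S_i$. Following Minsky \cite{Minsky}, fix primes
$p_1,\dots,p_k$ and let an integer $t$ represent the counters $\nu_{p_j}(t)$. Put
$m=p_1\cdots p_k$ and choose a prime $K>2m$. A transition multiplies $t$ by $K$,
$Kp_j$ or $K/p_j$, and whether it is enabled depends only on the state and on $t$
modulo $m$.

To each $t_0$ prime to $p_2\cdots p_k$ and each infinite run from $t_0$ we
associate an infinite nest. Its core has side $t_0$, and it has one shell for each
transition, with the corresponding ratio and labelled by that transition. Let $\F$
consist of these nests.

A point of $X_\F\setminus O_\F$ contains a core or a complete shell. Going
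inwards, the sides decrease, so we reach a core. Going outwards never stops, by
Lemma~\ref{lem:seam}. The labels and residues show that the shells describe an
infinite run, so the point is a translate of the drawing of a member of $\F$.
Hence $X_\F\setminus O_\F$ is recursively homeomorphic to
$\bigsqcup_{t_0}S_{\nu_{p_1}(t_0)}\times\ZZ^2$. The repetitions are absorbed by
the factor $\ZZ^2$.
\end{proof}

\section{Producing an almost dense grid}\label{S:grid}

We now build one squaring $Q$, made mostly of a grid whose mesh takes the values
$1,3,9,\dots$ and changes very rarely. The difficulty is to exclude infinite grids
of constant mesh. For this the grid will be forced to have holes of all scales, and
large holes will be impossible to fill unless the mesh is divisible by a large
power of $3$. A related theme, bounding the number of features of a configuration
in terms of their spacing, appears in T\"orm\"a \cite{T24}.

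Let $g:\NN\to\NN$ be computable, nondecreasing and unbounded. Choose integers
$\ell_1<\ell_2<\cdots$ with
\[
\ell_1\ge3,\qquad \ell_{c+1}\ge3\ell_c,\qquad g(\ell_c)\ge3^{c+2},
\]
such that membership of $j$ in $E=\{\ell_1,\ell_2,\dots\}$ is decidable in time
polynomial in $j$. For instance, search in turn for $n_1,n_2,\dots$ with
$g(n_c)\ge3^{c+2}$, and let $\ell_c$ be the maximum of $3\ell_{c-1}$, $n_c$ and
the time spent so far, starting from $\ell_0=1$.

With a large constant $j_0\ge6$, put
\[
N_j=\begin{cases}5\cdot2^{j+j_0}&\text{if }j\in E,\\
2^{j+j_0}&\text{otherwise,}\end{cases}
\qquad M_j=N_0\cdots N_{j-1},\qquad m_c=M_{\ell_c},
\]
and $H_j=\{N_j-4,N_j-3,N_j-2\}$. Since $N_{j+k}\ge N_j$ for $k\ge3$, we have
$m_{c+1}\ge m_c^3$ for $c\ge1$. We use the following terms.

\begin{itemize}
\item A \emph{block} of level $0$ is a single \emph{cell}. A block of level $j+1$
is an $N_j\times N_j$ array of blocks of level $j$, its \emph{children}, from
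which the nine with both coordinates in $H_j$ are removed. They leave a \emph{hole
of level $j$}.
\item For $c\ge0$, \emph{chamber $c$} is a $3\times3$ array of blocks of level
$\ell_{c+1}$. If $c\ge1$, the block of level $\ell_c$ in its lower left corner is
removed and leaves a \emph{notch}. The chamber is $3m_{c+1}$ cells wide and the
notch is $m_c$ cells wide. Rows and columns are numbered from $0$.
\item The $j$-th \emph{digit} of $i\in\NN$ is $\lfloor i/M_j\rfloor\bmod N_j$. The
number $i$, and a row or column with that number, is \emph{clear} if for no $j$
its $j$-th digit is in $H_j$. Clear rows and columns meet no hole.
\item Each side of a block in a chamber has one of five \emph{marks}. It is
\emph{axis} on the left and bottom sides of the chamber and \emph{outer} on the
top and right sides. It is \emph{notch} or \emph{hole} if it faces one of these,
and \emph{glued} otherwise.
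\item The \emph{kind} of a block of level $j$ consists of its four marks and three
flags. The \emph{corner} flag says that it is in the lower left corner of the
chamber, and requires the mark axis on its left and bottom sides. The \emph{row}
flag says that for no $k\ge j$ the $k$-th digit of its rows is in $H_k$. The
\emph{column} flag is similar.
\end{itemize}

A kind $\beta$ at level $j+1$ determines a \emph{layout}, that is, which children
are present and what their kinds are. The child $(0,0)$ is absent exactly when
$\beta$ has the corner flag and $j\in E$. The marks along the border are inherited
from $\beta$. The corner flag passes to the child $(0,0)$, and the row and column
flags pass to the children whose row, respectively column, is not in $H_j$.

The $k$-th run of integers whose $j$-th digit is in $H_j$ has length $3M_j$ and
starts at $kM_{j+1}-4M_j\ge k(N_j-4)M_j$. Hence, for every $n$,
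\begin{equation}\label{eq:clear}
\#\{i<n: i\text{ is not clear}\}\le n\sum_j\frac3{N_j-4}\le\frac n8 .
\end{equation}

Consider Wang tiles, each of which has a kind. A \emph{patch} is a non-empty set
of tiles at distinct positions of $\ZZ^2$, connected through glued sides, in which
every glued side meets a glued side of the same colour.

\begin{lemma}\label{lem:tiles}
If $j_0$ is large enough, there is a finite tileset $\tau$ with the following
property. For each $c$, exactly one patch up to translation has the shape and the
kinds of chamber $c$, and every other patch has holes of all levels.
\end{lemma}

\begin{proof}
We adapt the fixed-point construction with variable zoom of
Durand/Romashchenko/Shen \cite{DRS}. We define tilesets $\tau_j$ for all $j$ and
take $\tau=\tau_0$.

An \emph{ordinary} tile of $\tau_j$ consists of a kind $\beta$, the position of a
child in the layout of $\beta$ at level $j+1$, and a bounded amount of machine
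data. Its own kind is that of this child. The colours force glued tiles to have
adjacent positions modulo $N_j$, and to have the same $\beta$ when they lie in the
same $N_j\times N_j$ square. Layouts are connected through glued sides. So a patch
of ordinary tiles splits uniquely into aligned complete layouts, which we call
\emph{macro-tiles}.

For $j\in E$, the set $\tau_j$ also has nine \emph{root} tiles. They have the
kinds of the nine blocks of a chamber, and private colours that only allow them to
form that $3\times3$ array.

Write the tiles and colours of $\tau_{j+1}$, each in a unique way, as strings of
length $k=O(j+j_0)$, and give unglued sides the colour $0^k$. The $k$ middle tiles
on each side of a macro-tile display one bit each on that side; these bits form a
\emph{macro-colour}. Wires, whose paths are fixed by the positions, bring the four
macro-colours to a central zone of side $N_j/8$. The wires and the zone avoid the
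hole and the position $(0,0)$.

The zone holds an accepting space-time diagram of a deterministic universal
machine. The input consists of a program $\pi$ and the numbers $j_0$ and $j$, all
fixed by the positions, the kind $\beta$, the four macro-colours and a further
string $t$ of length $k$. The program $\pi$ accepts when $t$ is a tile of
$\tau_{j+1}$ with kind $\beta$ and with these four colours. To do this it needs
arithmetic on positions, membership in $E$, the table of the universal machine and
its own text, which the recursion theorem provides. It runs in time polynomial in
$j+j_0$, so it fits in the zone for every $j$ once $j_0$ is large.

A macro-tile is determined by $t$. Thus macro-tiles correspond bijectively to
tiles of $\tau_{j+1}$, and this correspondence respects kinds and matching. It
follows that a $\tau_j$-patch is either the array of root tiles or the expansion
of a unique $\tau_{j+1}$-patch, and that every $\tau_{j+1}$-patch can be expanded.
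Start from a $\tau_0$-patch and iterate. If we reach the root tiles at level
$\ell_{c+1}$, the patch is their expansion, which is chamber $c$. Otherwise the
patch contains blocks, and hence holes, of all levels.
\end{proof}

We can now define $Q$. Draw chamber $c$ with cells of side $3^c$ and with its lower
left corner at the origin. Its side is $3^{c+1}m_{c+1}$, so it fits exactly in the
notch of chamber $c+1$ (Figure~\ref{fig}c). Label each cell by its tile of $\tau$
and by its row and column numbers modulo $3$.

A hole of level $j$ in chamber $c$ has side $3A$, where $A=3^cM_j$. Line it with a
\emph{ring} of eight squares of side $A$, labelled by their positions
(Figure~\ref{fig}b). Fill the middle square with a nest of $\nu_5(A)$ shells of
type $(15,2)$. Since $j<\ell_{c+1}$, we have $\nu_5(A)=\#(E\cap[0,j))\le c$, so
all sides are integers. The side of the core is not divisible by $5$. We take the
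modulus $m=5$.

The result is a squaring. The seams between glued cells, within rings, between a
ring and the top of its nest, and between consecutive chambers are legible.

\begin{lemma}\label{lem:rigid}
Let $\F$ be a family of squarings obtained from $Q$ by adding information to the
labels. Once this information is erased, every point of $X_\F\setminus O_\F$ is a
translate of the drawing of $Q$.
\end{lemma}

\begin{proof}
Let $x\in X_\F\setminus O_\F$. We use Lemma~\ref{lem:seam} throughout.

\emph{Rings.} A square of $x$ with a ring label, of side $A$, belongs to a
complete ring. Going inwards from it we meet shells of decreasing size, so after
some number $k$ of them we reach a core. Its side $(2/15)^kA$ is an integer not
divisible by $5$. Hence
\begin{equation}\label{eq:test}
k=\nu_5(A)\le\nu_3(A),
\end{equation}
and the inside of the ring is determined by $A$.

\emph{There is a cell.} By Lemma~\ref{lem:draw}, $x$ contains a square. If it is a
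core or belongs to a shell, go outwards. Each new shell multiplies the side by
$15/2$, which can be done only finitely many times within the integers. So we reach
a ring, and the outer edges of a ring are sides of cells.

\emph{Every cell lies in a chamber.} Take a cell of side $a$. The cells connected
to it through glued sides have side $a$ and form a $\tau$-patch. Consider a hole of
level $j$ of this patch. The faces inside it are bounded, and the symbol at its
lower left corner shows the lower left square of a ring. So a complete ring sits in
that corner. In $Q$, the edge going right from the lower right corner of a ring
separates two glued cells. In $x$ it therefore cannot run along the bottom of the
hole, which means that the ring fills the hole. Now \eqref{eq:test} with $A=aM_j$
gives $\nu_5(M_j)\le\nu_3(a)$. This fails for large $j$. By
Lemma~\ref{lem:tiles}, the patch is a chamber.

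\emph{The chambers fit together.} In $Q$, the right side of a chamber is the right
side of the notch of the next one. The two begin at the same vertex and end at the
same vertex. Between these vertices each large cell faces three small ones, and
consecutive cells on either side are glued. All this can be checked at the
vertices. So in $x$ the right side of a chamber is the right side of the notch of a
chamber with cells three times larger, and conversely. Counting cells shows that
chamber $c$ fills the notch of a chamber $c+1$ and that, if $c\ge1$, its own notch
is filled by a chamber $c-1$.

Thus $x$ contains all the chambers, arranged as in $Q$ up to a scale factor. The
corner cell of chamber $0$ has a label that $Q$ uses only for a square of side $1$.
No symbol lies inside an edge of such a square, so the scale factor is $1$. The
tiles are determined by Lemma~\ref{lem:tiles}, the row and column numbers modulo
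$3$ by counting from the axes, and the contents of the holes by \eqref{eq:test}.
\end{proof}

\section{\pizu classes and SFTs with finitely many exceptional orbits}
\label{S:main}

By \eqref{eq:clear}, a positive proportion of the rows of $Q$ can carry
information across a chamber. We use them to store a member of the class.

\begin{theorem}\label{thm:main}
Let $g:\NN\to\NN$ be computable, nondecreasing and unbounded. There is a
$\ZZ^2$-subshift $O$, which is a finite union of orbits of computable points and
satisfies $\#O''\le2$, such that every \pizu class $S$ has an encoding $(X,O,h)$
with the following properties:
\begin{enumerate}
\item[(i)] $h(s,v)=\sigma_vh(s,0)$;
\item[(ii)] the restriction of $h(s,0)$ to $[-n,n]^2$ depends only on $s|(n+1)$;
\item[(iii)] $r(n)\le n\,g(n)$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first allow $O$ to depend on $S$. Let $T$ be a machine that halts exactly on the
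oracles outside $S$. Let $d_0<d_1<\cdots$ be the integers $i$ such that both $i$
and $3i$ are clear. By \eqref{eq:clear}, at least $n-n/8-3n/8=n/2$ of them are
smaller than $n$. We add two tracks to the labels of the cells of $Q$.

\emph{The data track} holds $0$, $1$ or a blank. It is constant along each clear
row of a chamber, and blank on the other rows. At the right end of a clear row we
require a bit if the row number is divisible by $3$ and the facing cell of the next
chamber is on a clear row. Otherwise we require a blank. So in chamber $c$ the bits
are on the rows $3d_k$ with $d_k<m_{c+1}$. Read upwards, they form a word $u_c$ of
length at least $m_{c+1}/2$.

\emph{The machine track} holds the space-time diagram of a deterministic one-tape
machine. The diagram is drawn where clear rows meet clear columns, and the other
cells of these rows and columns only transmit information. The tape is vertical and
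time goes to the right. A clear row that starts at the notch receives as initial
tape symbol the data symbol of the lowest of the three cells it faces. A clear row
that starts on the axis receives an end marker. The head enters at the cell that
has the notch on its left and the axis below it, and nowhere else. This cell is in
row $0$ and column $m_c$, both of which are clear. The head never moves below row
$0$, and it can read the data track. In chamber $c\ge1$ it thus has access to
$u_{c-1}$ and $u_c$. Chamber $0$ has no head.

The machine first checks that $u_{c-1}$ is a prefix of $u_c$, and returns to row
$0$. This involves only the first $3m_c$ rows and takes $O(m_c^2)$ steps, with an
absolute constant. It then simulates $T$ with oracle $u_{c-1}$, and idles forever
if $T$ asks for a bit beyond this word. A failed check and the halting of $T$ are
forbidden.

By \eqref{eq:clear} there are at least $m_{c+1}\ge m_c^3$ clear columns to the
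right of the notch. For large $j_0$ the check therefore always ends, and the time
left for $T$ tends to infinity with $c$. There are fewer steps than clear rows, so
the head stays in the chamber.

The machine track is determined, column by column, by the words $u_c$. It obeys the
rules exactly when these words are prefixes of a single $s$ on which $T$ does not
halt. So the decorations of $Q$ that obey the rules are in bijection with $S$; we
call them $Q_s$. Put $\F=\{Q_s:s\in S\}$, $X=X_\F$ and $O=O_\F$, and let $h(s,v)$
be the drawing of $Q_s$ shifted by $\sigma_v$.

Each rule concerns one cell or two adjacent cells, so it holds in every point of
$X$. By Lemma~\ref{lem:rigid}, $h$ is onto $X\setminus O$. It is injective and
computable. To compute its inverse, we search for the origin and then read the data
track. The claims about $O$ are Lemma~\ref{lem:draw}(a), and (i) holds by
definition.

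For (ii), a cell that meets $[-n,n]^2$ has row and column numbers at most $n$. The
head has visited at most the first $n+1$ clear rows when it leaves column $n$. So
the label of the cell depends only on $s|(n+1)$.

For (iii), let $n>m_1/2$ and choose $c\ge1$ with $m_c/2<n\le m_{c+1}/2$. Since
$d_{n-1}<2n$, the word $s|n$ can be read in chamber $c$, in column $m_c<2n$ and in
rows below $6n$. It is therefore visible in $[0,6\cdot3^cn]^2$. A point of $X$ that
agrees with $h(s,0)$ on this square contains the corner cell of chamber $0$ at the
origin, so it is $h(s',0)$ with $s'|n=s|n$. Finally $n>m_c/2\ge\ell_c$, so
$g(n)\ge3^{c+2}>6\cdot3^c$.

It remains to make $O$ independent of $S$. Let $(S_e)$ be an effective list of all
\pizu classes. Apply the above to the class
$U=\{0^\infty\}\cup\bigcup_e0^e1S_e$ and to the function
$g_0(n)=\lfloor g(\lfloor n/2\rfloor)/2\rfloor$. The set
$h((U\setminus0^e1S_e)\times\{0\})$ is clopen in $X$. Forbidding it leaves the SFT
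$O\cup h(0^e1S_e\times\ZZ^2)$. This is an encoding of $S_e$ that satisfies (i) and
(ii), and for large $n$ its radius is at most $(n+e+1)\,g_0(n+e+1)\le n\,g(n)$.
\end{proof}

\begin{corollary}\label{cor:three}
If $S$ has a computable member, the SFT $X$ of Theorem~\ref{thm:main} has the same
Turing degrees as $S$. If $S$ is countable, then $X$ is countable and
$CB(X)\le CB(S)+3$.
\end{corollary}

\begin{proof}
The points of $O$ are computable. The set $X\setminus O$ is open, so
$X^{(CB(S))}\subseteq O$ when $S$ is countable, and $O^{(3)}=\emptyset$.
\end{proof}

\section{Lower bounds}\label{S:lower}

We now show that Theorem~\ref{thm:main} is optimal, first for the radius and then
for the exceptional set.

\subsection{The radius}

The proof counts the patterns on the boundary of a square, as in the usual proofs
of non-soficity. Since $h$ is arbitrary, we need a class whose pieces cannot be
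exchanged by any homeomorphism.

\begin{theorem}\label{thm:radius}
There is a countable \pizu class all of whose encodings satisfy $r(n)/n\to\infty$.
\end{theorem}

\begin{proof}
Let $w\mapsto j(w)$ be a computable injection from binary words to $\NN$. Let $S_w$
be the set of sequences $0^{|w|}1wt$ in which $t$ has at most $j(w)$ ones, and let
$S=\{0^\infty\}\cup\bigcup_wS_w$. The $j(w)$-th derivative of $S_w$ is the single
point $s_w=0^{|w|}1w0^\infty$.

Let $(X,O,h)$ be an encoding of $S$, and let $b$ bound the diameters of the
forbidden patterns of $X$. Fix $n$, and put $k=\lfloor(n-1)/2\rfloor$ and $r=r(n)$.
We claim that the $2^k$ points $x_w=h(s_w,0)$ with $|w|=k$ are pairwise distinct on
the frame $[-r-b,r+b]^2\setminus[-r,r]^2$.

Suppose that $x_w$ and $x_{w'}$ agree on the frame and that $j(w)<j(w')$. Let $W$
be the set of points of $X$ that agree with $x_{w'}$ on $[-r-b,r+b]^2$. Replacing
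the contents of $[-r,r]^2$ by those of $x_w$ is a continuous injection from $W$
into $X$. By definition of the radius, its image lies in $h(S_w\times\{0\})$. This
is impossible, because the $j(w')$-th derivative of $W$ contains $x_{w'}$ while
that of $S_w$ is empty.

The SFT $X$ is countable. Its horizontal and vertical strips of width $b$ therefore
form countable one-dimensional subshifts, and the frame carries $2^{o(r)}$
patterns. Hence $k=o(r(n))$.
\end{proof}

\subsection{The exceptional set}

In this subsection $X$ is a countable $\ZZ^d$-SFT, with $d$ arbitrary, and
$Z\subseteq X$ is a subshift with $Z^{(3)}=\emptyset$. For $d=2$ such subshifts
were analysed by Ballier and Jeandel \cite[Section 5]{BJ}, to whom the planar
obstruction is due. We give a proof that works in all dimensions.

\begin{lemma}\label{lem:tube}
Let $a\in X$ be constant and let $V$ be a proper subspace of $\RR^d$. A point of
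$X$ that agrees with $a$ outside a bounded neighbourhood of $V$ is equal to $a$.
\end{lemma}

\begin{proof}
Take infinitely many translates of this neighbourhood that are far from one
another. We can copy the point into any subset of them and put $a$ elsewhere. If
the point differs from $a$, this gives uncountably many points of $X$.
\end{proof}

To \emph{recode} is to group the sites into cubes of side $N$. This is a recursive
homeomorphism onto another SFT, and it maps subshifts to subshifts. With a suitable
$N$, the stabilizers of finitely many given orbits become of the form $V\cap\ZZ^d$
with $V$ a subspace. A \emph{wall} is a point $v\mapsto w(\varphi(v))$, where
$\varphi:\ZZ^d\to\ZZ$ is a surjective homomorphism and $w$ is not constant but is
eventually constant in both directions. We call $\varphi$, taken up to sign, the
\emph{form} of the wall.

\begin{lemma}\label{lem:walls}
After recoding, $Z'$ is a finite union of orbits of constant points and walls.
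Moreover $Z''$ is not a singleton.
\end{lemma}

\begin{proof}
The set $Z''$ is finite, so after recoding its points are constant. Call a site
\emph{calm} in $z$ if $z$ agrees with a point of $Z''$ at this site and at its
neighbours. The points of $Z'$ in which $0$ is not calm form a compact set disjoint
from $Z''$, hence a finite set. So $Z'$ has finitely many orbits, and the sites
that are not calm in a point $z\in Z'$ form finitely many cosets of its stabilizer.

Let $V$ be the span of this stabilizer. If $V$ had codimension at least $2$, the
sites far from $V$ would be connected through calm sites. Then $z$ would be
constant by Lemma~\ref{lem:tube}, which is absurd. So the codimension is at most
$1$, and after a second recoding $z$ is constant or a wall.

If $Z''=\{a\}$, then $Z'$ is infinite and contains a wall. The constant points at
its two ends lie in $Z''$, so both are $a$. This contradicts Lemma~\ref{lem:tube}.
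\end{proof}

\begin{theorem}\label{thm:top}
There is a \pizu class $Y$ with $Z\subseteq Y\subseteq X$ all of whose points are
computable.
\end{theorem}

\begin{proof}
Recode as in Lemma~\ref{lem:walls} and fix a basis of the kernel of each of the
finitely many forms. We use the $\ell^1$ distance. Choose $\delta\ge1$ so that, for
every basis vector $e$ and every form $\varphi$, the length of $e$ is at most
$\delta$, and every site $v$ with $|\varphi(v)-c|\le|\varphi(e)|$ is within
$\delta$ of the level set $\{\varphi=c\}$.

A \emph{jump} is a site whose value differs from that of a neighbour. Finitely many
walls of $Z'$ have a jump at $0$. Choose $R\ge1$ so that they are pairwise distinct
on the ball of radius $R$. A site is \emph{regular} in $x\in X$ if $x$ agrees with
a point of $Z'$ on the ball of radius $R+\delta$ around it. At a regular jump this
point is a uniquely determined wall, so the jump has a form. We have three facts.
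\begin{enumerate}
\item[(a)] Two regular jumps at distance at most $\delta$ have the same wall, by
the choice of $R$.
\item[(b)] If $v$ is a regular jump of form $\varphi$ and $e$ is a basis vector of
$\ker\varphi$, then $v\pm e$ are jumps. By (a), the wall thus propagates along the
level set of $\varphi$ as long as the sites are regular.
\item[(c)] If all jumps within $\delta$ of $v$ are regular of form $\varphi$, then
$x(v\pm e)=x(v)$ for these vectors $e$. Otherwise a shortest path between the two
sites would contain a jump, whose wall agrees with $x$ at both sites.
\end{enumerate}
The set $F$ of points of $Z$ in which $0$ is irregular is compact and disjoint from
$Z'$, hence finite. Let $Y$ be the set of $x\in X$ such that $\sigma_vx\in F$ for
every irregular site $v$ of $x$. It contains $Z$. It suffices to show that the
points without irregular sites and the points of $F$ are computable, since $Y$ is
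then a \pizu class.

\emph{Points without irregular sites.} Suppose such a point is not constant. By
(b), each jump extends to a whole level set. By (a), all jumps have the same form
$\varphi$. By (c), the point is fixed by $\ker\varphi$. It thus belongs to a
countable SFT over $\ZZ^d/\ker\varphi\simeq\ZZ$, and is computable.

\emph{Points $z\in F$.} After recoding, the stabilizer of $z$ is a direct summand
of $\ZZ^d$, and the points of $X$ that it fixes form a countable SFT over the
quotient. Replace $X$ by this SFT and $Z$ by the orbit closure of $z$, and make the
choices above for the new pair. We may thus assume that the stabilizer of $z$ is
trivial. We may also assume $d\ge2$, as the other cases are clear. Now $z$ has
finitely many irregular sites, and every limit of $\sigma_vz$ with $v\to\infty$
lies in $Z'$.

We claim that only finitely many level sets $\{\varphi=c\}$ contain a regular jump
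of form $\varphi$. Otherwise, after a change of sign, this happens for one
$\varphi$ and arbitrarily large $c$. Fix such a $c$ for which all sites of
$\{\varphi\ge c\}$ are regular. Then $\{\varphi=c\}$ consists of jumps of form
$\varphi$. A jump of another form in that half-space would propagate to within
$\delta$ of this level set, against (a). By (c), $z(v)=w(\varphi(v))$ for some
sequence $w$ whenever $\varphi(v)$ is large. This sequence changes value infinitely
often. It also has arbitrarily long constant runs, because its limit points are
constants or walls. Take two distinct long maximal runs of one letter and extend
them to infinity, the first to the left and the second to the right. This gives a
point of $X$ that contradicts Lemma~\ref{lem:tube}, and proves the claim.

Call $\{\varphi=c\}$ a \emph{sheet} if it contains infinitely many regular jumps of
form $\varphi$. There are finitely many sheets, and every jump far from the origin
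lies on a sheet of its own form. If $d=2$, non-parallel sheets are far apart away
from the origin. If $d\ge3$, all sheets are parallel. Indeed $\ZZ^{d-1}$ minus a
finite set has a single infinite component, so by (b) all but finitely many sites
of a sheet are jumps of its form, and two non-parallel sheets would contradict (a).

Let $v$ be far from the origin. If $v$ lies on no sheet, it is not a jump, so $z$
has the same value at a neighbour closer to the origin. If $v$ lies on a sheet, (c)
applies at $v$. As there are finitely many sheets, one of the sites $v\pm e$ has
smaller Euclidean norm than $v$. So $z$ can be computed, by induction on the
Euclidean norm, from the list of sheets and a finite pattern.
\end{proof}

\begin{corollary}\label{cor:two}
Let $S$ be a \pizu class whose derivative is a single non-computable point. Every
SFT, in any dimension, with the same Turing degrees as $S$ is countable and has
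rank at least $CB(S)+3=5$. Every encoding $(X,O,h)$ of $S$ satisfies $\#O''\ge2$.
\end{corollary}

\begin{proof}
In both cases the SFT $X$ is countable and has a non-computable point, which lies
in $X'$. Theorem~\ref{thm:top} with $Z=X'$ gives $X^{(4)}\ne\emptyset$. For an
encoding we have $X''\subseteq O$, hence $X^{(4)}\subseteq O''$. If $\#O''\le1$,
then $Z=X''$ contradicts Lemma~\ref{lem:walls}.
\end{proof}

The constant $3$ in Corollary~\ref{cor:three} is thus optimal in every dimension.
The subshift $O$ of Theorem~\ref{thm:main} has exactly two points in its second
derivative, so by the classification of countable compact spaces it is homeomorphic
to $\omega^2\cdot2+1$. It therefore embeds topologically in the exceptional set of
every encoding of the class above.

\begin{corollary}\label{cor:ranks}
Let $d\ge2$ and let $\alpha$ be an ordinal. The sets of Turing degrees of non-empty
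countable $\ZZ^d$-SFTs of rank at most $\alpha+3$ are exactly those of the \pizu
classes $P$ with $0^\infty\in P$ and $P^{(\alpha)}\subseteq\{0^\infty\}$.
\end{corollary}

\begin{proof}
Given such an SFT $X$, apply Theorem~\ref{thm:top} to $Z=X^{(\alpha)}$. The set
$X\setminus Y$ is the disjoint union of a uniform sequence of \pizu classes $S_i$
that are clopen in $X$, and $S_i^{(\alpha)}=\emptyset$. Since $X$ has an isolated
point, which is computable, $P=\{0^\infty\}\cup\bigcup_i0^i1S_i$ has the same
degrees as $X$.

Conversely, the case $P=\{0^\infty\}$ is trivial. Otherwise apply
Theorem~\ref{thm:slow} to $S_i=\{s:0^i1s\in P\}$. The SFT $X_\F$ is countable and
has the same degrees as $P$. Moreover $X_\F^{(\alpha)}\subseteq O_\F$, so its rank
is at most $\alpha+3$. For $d>2$, make it constant in the remaining directions.
\end{proof}

Two questions are left open. We expect that $S\times\ZZ^d$ can be encoded in a
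$\ZZ^d$-SFT with finitely many exceptional orbits and radius $n^{1/(d-1)}g(n)$, but
our drawings are specific to the plane. We also do not know how to characterize the
\pizu classes that are recursively homeomorphic to an SFT with no point removed.

\end{document}
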